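\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage{a4wide,amsmath,amssymb,amsthm}
\numberwithin{equation}{section}

\newcommand{\cH}{\mathcal H}
\newcommand{\cN}{\mathcal N}
\newcommand{\cR}{\mathcal R}
\newcommand{\cT}{\mathcal T}

\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{prop}{Proposition}[section]
\theoremstyle{remark}
\newtheorem{Rk}{Remark}

\begin{document}

\title[Finite-time stabilization by a d'Alembert formula]
{Finite-time stabilization of a tree of strings by a d'Alembert formula}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Alabau-Boussouira, Perrollaz and Rosier proved that waves on a tree of strings with
transparent ends become constant in finite time when the Kirchhoff law at each node of
degree $k$ contains a velocity feedback with coefficient $k-2$. We give a short proof,
which consists in adding up one elementary identity over the edges of the tree.
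A Dirichlet or Neumann condition at one end is handled by reflection.
The same sum gives the value of the final constant and a d'Alembert formula valid at all
times. It follows from this formula that the known bounds on the extinction time are sharp.
\end{abstract}

\maketitle

\section{Introduction}

Unlike a linear ODE, a linear wave equation can bring all its solutions to rest in finite
time. The basic example is a string $u_{tt}=u_{xx}$, $0<x<L$, with the {\em transparent}
boundary conditions $u_x(0,t)=u_t(0,t)$ and $u_x(L,t)=-u_t(L,t)$. Its solution with
initial position $u^0$ and initial velocity $u^1$ satisfies
\begin{equation}\label{string}
2u(x,t)=\int_0^L u^1(y)\,dy+u^0(0)+u^0(L),\qquad t\ge L.
\end{equation}
Disappearing solutions were studied by Majda \cite{majda}. Finite-time results were
obtained in \cite{CZ} for a nonhomogeneous string, in \cite{GS} for a star of strings, and
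in \cite{PR} for $2\times2$ hyperbolic systems on trees with several controls per node.

Alabau-Boussouira, Perrollaz and Rosier \cite{APR} discovered that one feedback per node
is enough on any tree of strings. Let each edge be parametrized by travel time, so that
all the speeds are equal to one. At a node $n$ where $k_n$ edges meet, the displacement is
continuous and obeys the modified Kirchhoff law
\[
\sum_{e\ni n}\partial_e u(n,t)=-\alpha_n u_t(n,t),
\]
where $\partial_e$ is the derivative at $n$ pointing into the edge $e$. Their choice is
$\alpha_n=k_n-2$. At an external node ($k_n=1$) this same choice gives the transparent
condition, so all nodes can be treated alike. The purpose of this note is to give a
simpler proof of their theorem, in the following explicit form, which extends
\eqref{string}.

\begin{thm}\label{thm-intro}
Let $\cT$ be a finite tree of strings with $\alpha_n=k_n-2$ at every node. Then every
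finite energy solution satisfies
\begin{equation}\label{main}
2u(p,t)=\int_\cT u^1+\sum_{n}(2-k_n)\,u^0(n)
\end{equation}
for all $p\in\cT$ and all $t\ge\operatorname{diam}\cT$. In particular, $u$ is constant
from that time on.
\end{thm}

The proof in \cite{APR} follows the waves through the network. The node conditions are
solved for the outgoing Riemann invariants, and one family of invariants is shown to vanish
by induction on the depth of the tree. The other family is handled by a second induction
or by changing the root. The later criterion of Kmit and Lyul'ko \cite{KL} for first order
systems is in the same spirit: it asks that the directed graph of the reflection
coefficients be acyclic.

Our proof of extinction uses no reflection coefficients and no induction. We integrate
the equation over the backward light cone of $(p,t)$, edge by edge. At a node $n\ne p$, one
edge leads towards $p$ and $k_n-1$ lead away from it. The unknown value of $u$ at $n$ on
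the boundary of the cone therefore appears with the coefficient $(k_n-1)-1$, and the
feedback cancels it. What remains is \eqref{main}.

The tools are classical. Integration over the characteristic triangle is a textbook proof
of d'Alembert's formula on the line, and we also use the method of images and, for
existence, the method of steps for delay equations. Travelling waves have long been used on
networks \cite{DZ}; see \cite{CF} for a d'Alembert formula on conservative networks, and
\cite{KR} for a star with a damped node. The count $(k_n-1)-1$ is the familiar computation
of the Laplacian of the distance function on a tree, which occurs in the theory of distance
matrices \cite{BKN,GL}. The weights $1-k_n/2$ form the canonical measure of the tree
\cite{BF}.

Section 2 fixes the notion of solution and, for completeness, proves existence and
uniqueness. Section 3 proves Theorem \ref{thm-intro} together with its Dirichlet and
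Neumann versions, that is, all of \cite[Theorems 1 and 3]{APR}. Section 4 shows that the
extinction times cannot be improved, as was expected in \cite[Remark 1]{APR}. Statements of
\cite{APR} are numbered as in the arXiv version of October 2014.

\section{Well-posedness}

Let $\cT$ be a finite tree with set of nodes $\cN$. Each edge is a segment of positive
length, $d(p,q)$ is the length of the path joining two points $p,q\in\cT$, and integrals
over $\cT$ are taken with respect to length. We fix an external node $\cR$, the
{\em root}. Let $H^1(\cT)$ be the space of functions that are continuous on $\cT$ and of
class $H^1$ on each edge, and set
\[
\cH=H^1(\cT)\times L^2(\cT),\qquad \cH_0=\{(u^0,u^1)\in\cH;\ u^0(\cR)=0\}.
\]
Given real numbers $(\alpha_n)_{n\in\cN}$, the system under study is
\begin{align}
u_{tt}-u_{xx}&=0 &&\text{on each edge, for } t>0,\label{wave}\\
(u,u_t)(\cdot,0)&=(u^0,u^1),\label{init}\\
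\sum_{e\ni n}\partial_eu(n,t)&=-\alpha_nu_t(n,t) &&\text{for } n\in\cN,\ t>0.\label{node}
\end{align}
At an external node, \eqref{node} is the transparent condition if $\alpha_n=-1$ and the
Neumann condition if $\alpha_n=0$. In the {\em Dirichlet case}, the data lie in $\cH_0$ and
\eqref{node} is replaced at $n=\cR$ by $u(\cR,t)=0$.

In \cite{APR} the $i$-th edge is $[0,1]$, the equation on it is
$u_{i,tt}=c_i^2u_{i,xx}$, and the node conditions involve $c_iu_{i,x}$. Taking $x/c_i$ as
the new variable turns that system into \eqref{wave}--\eqref{node}, the $i$-th edge now
having length $c_i^{-1}$.

A (finite energy) {\em solution} is a function
$u\in C([0,\infty);H^1(\cT))\cap C^1([0,\infty);L^2(\cT))$ that satisfies \eqref{wave} in
the sense of distributions, \eqref{init}, and the node conditions for almost every $t$.
The last requirement is meaningful. Indeed, on an edge $[0,\ell]$, equation \eqref{wave}
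says that $u_t\pm u_x$ is a function of $t\pm x$, so that
\begin{equation}\label{fg}
u(x,t)=f(t+x)+g(t-x),\qquad f\in H^1_{loc}([0,\infty)),\quad g\in H^1_{loc}([-\ell,\infty)).
\end{equation}
Thus, for each fixed $x\in[0,\ell]$, the function $u(x,\cdot)$ is in $H^1_{loc}([0,\infty))$,
and $u_x(x,t)=f'(t+x)-g'(t-x)$ is a locally square integrable function of $t\ge0$.

The next result is the sufficiency part of \cite[Theorem 2]{APR}, obtained there by a
fixed-point argument. It is not used in the proof of extinction.

\begin{thm}\label{thm-wp}
Assume that $\alpha_n\ne k_n$ wherever \eqref{node} is imposed. Then each
$(u^0,u^1)\in\cH$ (each $(u^0,u^1)\in\cH_0$ in the Dirichlet case) gives rise to a unique
solution. On any interval $[0,T]$ we have
$\|(u,u_t)(\cdot,t)\|_\cH\le K_T\|(u^0,u^1)\|_\cH$, with $K_T$ independent of the data.
\end{thm}

\begin{proof}
Write $m\sim n$ if $m$ and $n$ are joined by an edge $e$, and let $\ell_{mn}=\ell_{nm}$ be
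its length. With $x$ the distance from $n$, we put \eqref{fg} in the symmetric form
\[
u(x,t)=w_{nm}(t-x)+w_{mn}(t-\ell_{mn}+x).
\]
Condition \eqref{init} amounts to $w_{nm}(0)+w_{mn}(-\ell_{mn})=u^0(n)$ and
\[
2w_{nm}'(-x)=u^1(x)-u^0_x(x),\qquad 2w_{mn}'(x-\ell_{mn})=u^1(x)+u^0_x(x).
\]
This determines $w_{nm}$ and $w_{mn}$ on $[-\ell_{mn},0]$, up to opposite constants that do
not affect $u$. At the end $n$ of $e$ we have
\[
u_t=w_{nm}'(t)+w_{mn}'(t-\ell_{mn}),\qquad \partial_eu=2w_{mn}'(t-\ell_{mn})-u_t.
\]
Since $u^0$ is continuous, $u$ stays continuous at $n$ if and only if all the edges at $n$
give the same $u_t$. In that case \eqref{node} reads
$(k_n-\alpha_n)u_t=2\sum_{j\sim n}w_{jn}'(t-\ell_{jn})$. The conditions at $n$ are
therefore equivalent to
\begin{equation}\label{steps}
w_{nm}'(t)=\beta_n\sum_{j\sim n}w_{jn}'(t-\ell_{jn})-w_{mn}'(t-\ell_{mn}),
\qquad m\sim n,\ \text{a.e. } t>0,
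\end{equation}
where $\beta_n=2/(k_n-\alpha_n)$, except that $\beta_\cR=0$ in the Dirichlet case.
Let $\delta$ be the smallest edge length. The right-hand side of \eqref{steps} only involves
times at most $t-\delta$. Hence \eqref{steps} defines all the $w_{nm}'$ uniquely on
$(0,\delta)$, then on $(\delta,2\delta)$, and so on, each step being a bounded linear
operation in $L^2$. This gives existence, uniqueness and the estimate. Continuity in time
follows from the continuity of translations in $L^2$.
\end{proof}

These solutions are the orbits of the semigroups considered in \cite{APR}. Indeed, an orbit
starting in the domain of the generator is a solution in the above sense, and the other
orbits are obtained by density.

\section{Finite-time extinction}

The two times introduced in \cite{APR} are, in terms of the distance $d$,
\[
T(\cR)=\max_{q\in\cT}d(\cR,q),\qquad T(\cT)=\max_{p,q\in\cT}d(p,q)=\operatorname{diam}\cT .
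\]
Theorem \ref{thm-intro} is case (iii) of the following statement.

\begin{thm}\label{thm-ext}
Assume that $\alpha_n=k_n-2$ at every node $n\ne\cR$, and let $u$ be a solution.
\begin{enumerate}
\item[(i)] With the Dirichlet condition at $\cR$, we have $u(\cdot,t)\equiv0$ for all
$t\ge2T(\cR)$.
\item[(ii)] With the Neumann condition at $\cR$, we have
\[
u(\cdot,t)\equiv\int_\cT u^1+\sum_{n\ne\cR}(2-k_n)u^0(n)\qquad\text{for all } t\ge2T(\cR).
\]
\item[(iii)] With the transparent condition at $\cR$, we have
\[
u(\cdot,t)\equiv\frac12\int_\cT u^1+\frac12\sum_{n\in\cN}(2-k_n)u^0(n)
\qquad\text{for all } t\ge T(\cT).
\]
\end{enumerate}
\end{thm}

The proof rests on an identity for a single string. It expresses that the integral of
$u_{tt}-u_{xx}$ over a trapezoid with a characteristic upper side is zero.

\begin{lem}\label{lem}
Let $e$ be an edge with ends $m,n$ and length $\ell$, and let $\tau\ge\ell$. Then
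\begin{equation}\label{edge}
u(m,\tau)-u(n,\tau-\ell)+\int_0^{\tau}\partial_eu(m,s)\,ds
+\int_0^{\tau-\ell}\partial_eu(n,s)\,ds=\int_eu^1 .
\end{equation}
\end{lem}

\begin{proof}
Let $x\in[0,\ell]$ be the distance from $m$. By \eqref{fg},
\[
u(x,\tau-x)+\int_0^{\tau-x}u_x(x,s)\,ds=2f(\tau)-f(x)+g(-x).
\]
The right-hand side has derivative $-f'(x)-g'(-x)=-u^1(x)$. Subtract the value at $x=\ell$
from the value at $x=0$, and note that $\partial_eu=u_x$ at $m$ and $\partial_eu=-u_x$ at $n$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-ext}]
(iii) Here $\alpha_n=k_n-2$ at every node. Fix $p\in\cT$ and $t\ge T(\cT)$. We may assume
that $p$ is a node: an interior point of an edge satisfies \eqref{node} with $k_p=2$ and
$\alpha_p=0$, and contributes nothing to the sum in \eqref{main}. Set
$\tau_n=t-d(p,n)\ge0$. Integrating \eqref{node} in time gives
\begin{equation}\label{intnode}
\sum_{e\ni n}\int_0^{\tau_n}\partial_eu(n,s)\,ds=(k_n-2)\big(u^0(n)-u(n,\tau_n)\big).
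\end{equation}
Orient the edges away from $p$. On an edge going from $m$ to $n$, apply \eqref{edge} with
$\tau=\tau_m$, so that $\tau-\ell=\tau_n$, and add over all the edges. Since $\cT$ is a
tree, one edge enters each node $n\ne p$ and $k_n-1$ edges leave it, while $k_p$ edges
leave $p$ and none enters. Hence the first two terms of \eqref{edge} add up to
\[
2u(p,t)+\sum_{n\in\cN}(k_n-2)\,u(n,\tau_n).
\]
By \eqref{intnode}, the next two terms add up to
\[
\sum_{n\in\cN}(k_n-2)\big(u^0(n)-u(n,\tau_n)\big).
\]
The values $u(n,\tau_n)$ in the two sums cancel, and we are left with
$2u(p,t)+\sum_{n}(k_n-2)u^0(n)=\int_\cT u^1$, as claimed.

(i) and (ii) Glue $\cT$ at $\cR$ to a mirror copy of itself. This gives a tree
$\widetilde\cT$ of diameter $2T(\cR)$ in which $\cR$ has degree $2$. Writing $q^*$ for the
mirror image of $q\in\cT$, extend $u$ by $u(q^*,t)=\varepsilon u(q,t)$, with
$\varepsilon=-1$ in case (i) and $\varepsilon=1$ in case (ii). In both cases the extension is
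continuous at $\cR$, and its two derivatives there add up to
$(1+\varepsilon)\partial_eu(\cR,t)=0$. So it satisfies \eqref{node} with $\alpha_n=k_n-2$ at
every node of $\widetilde\cT$. By (iii), for $t\ge2T(\cR)$,
\[
u(\cdot,t)\equiv\frac{1+\varepsilon}2\Big(\int_\cT u^1+\sum_{n\ne\cR}(2-k_n)u^0(n)\Big).
\qedhere
\]
\end{proof}

\begin{Rk}
As the solution does not change after the extinction time, the estimate in Theorem
\ref{thm-wp} holds here with a constant independent of $T$. The system is thus finite-time
stable on $\cH_0$ in case (i). In cases (ii) and (iii) it is finite-time stable on the closed
hyperplane of $\cH$ on which the final constant vanishes.
\end{Rk}

\section{Sharpness of the extinction times}

At earlier times the light cone may cover only part of the tree, and the same sum gives a
d'Alembert formula. For $p\in\cT$ and $t>0$, the ball $B=B(p,t)=\{q\in\cT;\ d(p,q)\le t\}$
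is a finite tree. We take as its nodes the point $p$, the nodes of $\cT$ lying in $B$, and
the points at distance $t$ from $p$. Let $\cN_B$ be the set of these nodes, and let $k_n^B$ be
the degree of $n$ in $B$.

\begin{prop}\label{prop-dal}
If $\alpha_n=k_n-2$ at every node, then every solution satisfies
\begin{equation}\label{dal}
2u(p,t)=\int_{B}u^1+\sum_{n\in\cN_B}(2-k_n^B)\,u^0(n),\qquad p\in\cT,\ t>0.
\end{equation}
\end{prop}

\begin{proof}
We have $\tau_n=t-d(p,n)\ge0$ for all $n\in\cN_B$, and \eqref{intnode} holds in $B$ with
$k_n^B$ in place of $k_n$. Indeed, if $\tau_n>0$ then $B$ contains a neighbourhood of $n$,
and if $\tau_n=0$ then both sides vanish. The summation in the proof of Theorem
\ref{thm-ext}\,(iii) therefore applies to $B$ without change.
\end{proof}

When $B$ is a segment $[p-t,p+t]$, \eqref{dal} is the usual formula of d'Alembert.

\begin{prop}\label{prop-sharp}
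For every tree, and in each of the three cases of Theorem \ref{thm-ext}, the solution with
data $u^0=0$, $u^1=1$ is not identically equal to its final constant at any positive time
smaller than the stated one. The extinction time is thus exactly $2T(\cR)$ in cases {\rm (i)}
and {\rm (ii)}, and exactly $T(\cT)$ in case {\rm (iii)}.
\end{prop}

\begin{proof}
Write $|A|$ for the total length of a set $A\subset\cT$. In case (iii) the final constant
is $|\cT|/2$. Let $p$ be an end of a longest path. For $0<t<T(\cT)$, formula \eqref{dal} gives
$2u(p,t)=|B(p,t)|<|\cT|$.

In cases (i) and (ii) the final constants are $0$ and $|\cT|$, respectively. Choose
$p\in\cT$ with $d(p,\cR)=T(\cR)$, and let $0<t<2T(\cR)$. Applying \eqref{dal} to the extension
of $u$ to $\widetilde\cT$, we get $2u(p,t)=|B_1|+\varepsilon|B_2|$, where
\[
B_1=\{q\in\cT;\ d(p,q)\le t\},\qquad B_2=\{q\in\cT;\ d(p,\cR)+d(\cR,q)\le t\}.
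\]
The triangle inequality gives $B_2\subset B_1$, and $B_1\setminus B_2$ contains a
neighbourhood of $p$. Hence $|B_2|<|B_1|\le|\cT|$. It follows that $u(p,t)>0$ in case (i), and
that $u(p,t)<|\cT|$ in case (ii).
\end{proof}

\end{document}
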